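\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathscr B}
\newcommand{\He}{\mathscr H}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\UPD}{\mathscr T^{ud}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\res}{res}
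\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title{The blocks of cyclotomic BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the blocks of the cyclotomic Birman--Wenzl algebra $\W_{r,n}$
for all $r$ and $n$, over any field and for all parameters, admissible or
not. Linkage is generated by equality of residues and by one explicit move,
which adds two rim hooks. The proof rests on a Jantzen sum formula, which
also gives a product formula for all Gram determinants. At a root of unity,
a single invariant decides linkage once $n$ is large, but for given $n$ the
problem is NP-hard when the labels are encoded in binary by their abacus
data. Finally, we remove the admissibility hypothesis from the semisimplicity
criterion of Rui and Si, and correct one case of it.
\end{abstract}

\maketitle

\section{Introduction}

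Let $\W_{r,n}$ denote the cyclotomic Birman--Wenzl algebra of
H\"aring-Oldenburg \cite{HO}. For admissible parameters, Rui and Xu \cite{RX}
and Rui and Si \cite{RS} showed that it is cellular. In \cite{RS} the Gram
determinants of the cell modules are computed recursively and used to decide
when $\W_{r,n}$ is semisimple. A cellular algebra is semisimple exactly when
each block contains only one cell module. So this criterion is the first case
of the problem of finding the blocks.

Several parts of that problem have been solved since. Rui and Si decided when
a single Gram determinant vanishes \cite{RSnv}, and found the blocks for $r=1$
when the order of $q^2$ is large \cite{RSbl}. Goodman and Wenzl \cite{GW} study
semisimplicity through the Jones basic construction. For Brauer algebras, Cox,
De Visscher and Martin found the blocks in characteristic zero and a necessary
condition for linkage in characteristic $p$ \cite{CDM1,CDM2}, and King
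\cite{King} found the limit of the blocks in characteristic $p$ as
$n\to\infty$. Recently Gao, Rui and Song \cite{GRS2} expressed the
decomposition numbers of $\W_{r,n}$ through $\imath$-canonical bases. They work
over $\mathbb C$, with $q^2$ of finite order at least $3$ and with admissible
parameters $u_s$ lying in one inversion-stable $q^2$-orbit. For such parameters
the blocks are implicit in their theorem.

In this paper we determine the blocks explicitly, with no restriction on $r$,
$n$, the field or the parameters. As in \cite{RS}, the invertibility of
$q-q^{-1}$ is part of the definition of $\W_{r,n}$. The answer is
Theorem~\ref{blocks} for admissible parameters and Theorem~\ref{nonadm} in
general. Two cell modules lie in the same block if and only if their
multipartitions are joined by a sequence of the following moves, none of which
takes the size above $n$:
\begin{itemize}
\item replace a multipartition by another with the same multiset of residues;
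\item add or remove two rim hooks whose residue sequences are inverse to each
other, in reverse order. If the two hooks join to form one hook, there is an
extra condition depending on the parameter $\varrho$.
\end{itemize}
In particular we obtain a semisimplicity criterion for arbitrary parameters
(Theorems~\ref{ss} and~\ref{ssall}). It shows that \cite[Theorem~6.8(a)]{RS}
needs an exception when $(r,n)=(2,3)$.

For Ariki--Koike algebras the residue multiset is a complete invariant of the
blocks, by Lyle and Mathas \cite{LM}. One would like to replace our moves by an
invariant of this kind. At a root of unity the natural candidate works once $n$
is large compared with the two labels (Theorem~\ref{stable}); this is the
analogue of King's theorem at every level. For given $n$ it fails. In fact the
linkage problem for $\W_{2,n}$ contains the subset sum problem
(Theorem~\ref{hard}). So, unless $\mathrm P=\mathrm{NP}$, no test for linkage
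runs in time polynomial in the binary length of the abacus data, as the test of
Lyle and Mathas does.

Our method combines several known ideas. The blocks in a flat family are
determined in codimension one; see Chlouveraki \cite{Ch} and Thiel \cite{Th}.
Sum formulae were used to find blocks in \cite{JM,LM} and, for Brauer algebras,
by Donkin and Tange \cite{DT}. We derive our sum formula from the branching
factors of \cite{RS} by a commutator identity in a Fock space. The operators
$B_i$ in this identity are the coideal generators of \cite{GRS1}. The operator
$J$ is modelled on the classical $r$-matrix and on the intertwiner of Bao and
Wang \cite{BW}.

Section~2 collects the results that we quote from \cite{RS}. In section~3 we
prove the sum formula and the product formula. The blocks are classified in
section~4 and compared with weights in section~5. Section~6 treats
semisimplicity.

\section{The algebra $\W_{r,n}$ and its cell modules}

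Fix a commutative ring with units $q,\varrho,u_1,\dots,u_r$ and
$\delta=q-q^{-1}$, and with elements $\omega_a$, $a\in\Z$, such that
$\omega_0=1-\delta^{-1}(\varrho-\varrho^{-1})$.

\begin{Defn}\cite{HO}
The algebra $\W_{r,n}$ has generators $T_i,E_i$ ($1\le i<n$) and commuting
invertible generators $X_1,\dots,X_n$. The $T_i$ satisfy the braid relations,
$T_i$ commutes with $X_j$ for $j\ne i,i+1$, and
\begin{gather*}
T_i^2-\delta T_i+\delta\varrho E_i=1,\qquad E_i^2=\omega_0E_i,\qquad
E_iT_i=T_iE_i=\varrho E_i,\\
T_iX_i-X_{i+1}T_i=\delta X_{i+1}(E_i-1),\qquad
X_iT_i-T_iX_{i+1}=\delta(E_i-1)X_{i+1},\\
E_{i+1}E_i=E_{i+1}T_iT_{i+1}=T_iT_{i+1}E_i,\qquad E_iE_{i\pm1}E_i=E_i,\\
E_iX_iX_{i+1}=X_iX_{i+1}E_i=E_i,\qquad E_1X_1^aE_1=\omega_aE_1,\qquad
\textstyle\prod_{s=1}^r(X_1-u_s)=0.
\end{gather*}
\end{Defn}

The parameters are \textsf{admissible} \cite{RX} if
$\varrho^{-1}=\alpha u_1\cdots u_r$ and
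\[
\omega_a=\sum_{s=1}^r u_s^a\Big(\sigma_s+\delta^{-1}\varrho(u_s^2-1)
\prod_{t\ne s}u_t\Big)\prod_{t\ne s}\frac{u_su_t-1}{u_s-u_t}
\qquad(a\in\Z).
\]
Here $\alpha\in\{1,-1\}$ and $\sigma_s=1$ if $r$ is odd, while
$\alpha\in\{q^{-1},-q\}$ and $\sigma_s=-u_s$ if $r$ is even. For indeterminates
$q,u_1,\dots,u_r$, the right side lies in
\[
R=\Z[q^{\pm1},u_1^{\pm1},\dots,u_r^{\pm1},\delta^{-1}],
\]
and in general it is understood by specialization. The ring $R$ is a regular
unique factorization domain; let $K$ be its field of fractions. \textsf{The
parameters are admissible and $\alpha$ is fixed, unless we say otherwise.} We
record $\alpha$ by a factorization $X^2-1=h_+(X)h_-(X)$, namely
\begin{equation}\label{hpm}
(h_+,h_-)=\begin{cases}
(X-\alpha,\ X+\alpha)&\text{if $r$ is odd},\\
(1,\ X^2-1)&\text{if $r$ is even and $\alpha=q^{-1}$},\\
(X^2-1,\ 1)&\text{if $r$ is even and $\alpha=-q$}.
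\end{cases}
\end{equation}

Let $\Lambda_n^+$ be the set of $r$-multipartitions of $n-2f$, for
$0\le f\le n/2$. The node $p$ in row $i$ and column $j$ of component $s$ has
\textsf{content} $j-i$ and \textsf{residue} $\res p=u_sq^{2(j-i)}$. Let
$\res\lambda$ be the multiset of residues of the nodes of $\lambda$, and let
$\mathscr A(\lambda)$ and $\mathscr R(\lambda)$ be its sets of addable and
removable nodes. The set $\UPD_n(\lambda)$ consists of the sequences
$\ft=(\emptyset=\ft_0,\ft_1,\dots,\ft_n=\lambda)$ in which each step adds or
removes a node. Put $c_\ft(k)=\res p$ if step $k$ adds $p$, and
$c_\ft(k)=(\res p)^{-1}$ if it removes $p$.

The \textsf{Hecke factors} are the elements $q^{2d}-1$ ($d\ne0$) and
$u_s-q^{2d}u_t$ ($s\ne t$) of $R$, with $d\in\Z$. For $a,b\in K^\times$, write
$a\doteq b$ if $a/b$ lies in the group generated by these and by $R^\times$.

The next theorem is quoted from \cite{RS}, with the numbering of the arXiv
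version. Our $\Delta_n(\lambda)$ is called $\Delta(f,\lambda)$ there. All
modules are right modules.

\begin{Theorem}\label{known}
Let $\lambda\in\Lambda_n^+$ with $|\lambda|=n-2f$.
\begin{enumerate}
\item \cite[\S2]{RS} The $R$-algebra $\W_{r,n}$ is cellular, with cell modules
$\Delta_n(\lambda)$ and with the anti-involution $*$ fixing the generators. The
module $\Delta_n(\lambda)$ is generated by
$\m_\lambda=E_{n-1}E_{n-3}\cdots E_{n-2f+1}M_\lambda$, taken modulo the ideal
generated by $E_{n-1}E_{n-3}\cdots E_{n-2f-1}$ (if defined) and the $\m_\mu$
with $|\mu|=|\lambda|$ and $\mu\rhd\lambda$. Here $M_\lambda\in\W_{r,n-2f}$
depends only on $\lambda$. The rank of $\Delta_n(\lambda)$ is
$N_f=r^fn!/(2^ff!(n-2f)!)$ times that of $\Delta_{n-2f}(\lambda)$. The quotient
of $\W_{r,n}$ by the ideal generated by any $E_i$ is the Ariki--Koike algebra
$\He_{r,n}$, and the cell modules with $f=0$ are its Specht modules.
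\item \cite[Lemma~3.1]{RS} $E_{n-1}\W_{r,n}E_{n-1}=E_{n-1}\W_{r,n-2}$ for
$n\ge2$.
\item \cite[3.16, 3.17, 4.3]{RS} For a linear order $\succ$ on
$\UPD_n(\lambda)$, the module $\Delta_n(\lambda)$ has an $R$-basis $\{\m_\ft\}$
with $\m_\ft X_k\in c_\ft(k)\m_\ft+\sum_{\fs\succ\ft}R\m_\fs$. Over $K$ it has
an orthogonal basis $f_\ft\in\m_\ft+\sum_{\fs\succ\ft}K\m_\fs$ with
$f_\ft X_k=c_\ft(k)f_\ft$.
\item \cite[4.14, 4.15, 4.18, 4.24, (4.33), (4.34)]{RS} We have
$\langle f_\ft,f_\ft\rangle=\prod_{k=1}^n\gamma_{\ft_k/\ft_{k-1}}$, where
$\gamma_{\lambda/\mu}\doteq1$ if $\mu\subset\lambda$. If $\mu=\lambda\cup p$
and $c=\res p$, then
\begin{equation}\label{gamma}
\gamma_{\lambda/\mu}\doteq h_+(cq)\,h_-(cq^{-1})\,
\frac{\prod_{p'\in\mathscr A(\lambda),\,p'\ne p}(c\res p'-1)}
     {\prod_{p'\in\mathscr R(\lambda)}(c\res p'-1)}.
\end{equation}
\end{enumerate}
\end{Theorem}

Formula \eqref{gamma} appears in this form as \cite[(4.41)]{RS}, for $f=1$. The
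expressions in \cite[4.18, 4.24]{RS} from which it comes do not depend on $f$.
By (d), the algebra $\W_{r,n}$ is split semisimple over $K$.

We also use the following standard facts \cite{GL}. Over a field, the non-zero
modules $D_n(\lambda)=\Delta_n(\lambda)/\Rad\Delta_n(\lambda)$ are the simple
modules. They are absolutely simple, and $D_n(\lambda)$ does not occur in
$\Rad\Delta_n(\lambda)$. Each cell module lies in one block. Two cell modules
lie in the same block if and only if they are joined by a chain of cell modules
in which neighbours have a common composition factor. Thus we may regard the
blocks as subsets of $\Lambda_n^+$.

Let $\F M=ME_{n-1}$, which is a $\W_{r,n-2}$-module. The following lemma
refines \cite[Lemma~5.1]{RS}.

\begin{Lemma}\label{trunc}
Let $n\ge3$ and $\epsilon=E_{n-2}E_{n-1}$.
\begin{enumerate}
\item The element $\epsilon$ is idempotent and $\F M=M\epsilon$, so $\F$ is
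exact. Over a field, $\F$ kills the simple $\He_{r,n}$-modules and sends the
other simple modules to pairwise non-isomorphic simple modules.
\item For $\lambda\in\Lambda_{n-2}^+$ there is an isomorphism
$\iota:\Delta_{n-2}(\lambda)\to\F\Delta_n(\lambda)$, compatible with base
change, such that $\langle\iota(x),\iota(y)E_{n-2}\rangle=\langle x,y\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $E_{n-1}\epsilon=E_{n-1}$, and $E_{n-1}$ commutes with $\W_{r,n-2}$.
Hence $\epsilon^2=\epsilon$ and $M\epsilon=ME_{n-1}$. Also $h\mapsto\epsilon h$
is an algebra homomorphism $\W_{r,n-2}\to\epsilon\W_{r,n}\epsilon$, and it is
onto by Theorem~\ref{known}(b). So (a) follows from the usual properties of
truncation by an idempotent.

Let $\m$ be the generator of $\Delta_{n-2}(\lambda)$, so that $E_{n-1}\m$ is
the generator of $\Delta_n(\lambda)$. By Theorem~\ref{known}(a),(b), the rule
$\m h\mapsto E_{n-1}\m h$ defines a surjection $\iota$ over $R$. For
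$h,h'\in\W_{r,n-2}$ we have
\[
(E_{n-1}\m h)(E_{n-1}\m h'E_{n-2})^*=E_{n-1}(\m h)(\m h')^*.
\]
This gives the identity for the forms. The form is non-degenerate over $K$, so
$\iota$ is injective. Truncation by $\epsilon$ commutes with base change.
\end{proof}

\section{A sum formula for $\Delta_n(\lambda)$}

A \textsf{position} is a pair $x=(s,a)$ with $1\le s\le r$ and
$a\in\Z+\frac12$. Its \textsf{value} is $v(x)=u_sq^{2a}$. Put $x+k=(s,a+k)$,
and write $x<y$ if $y=x+k$ with $k>0$. We represent a multipartition $\lambda$
by \textsf{beads} at the positions $(s,\lambda^{(s)}_j-j+\frac12)$, $j\ge1$.
Moving a bead from $x$ to a vacant position $x+k$, $k>0$, adds a rim hook with
residues
\[
v(x)q,\ v(x)q^3,\ \dots,\ v(x)q^{2k-1}.
\]
The \textsf{sign} of a move is $(-1)^b$, where $b$ is the number of beads
strictly between its two ends.

\begin{Defn}\label{arrow}
We write $\lambda\Rightarrow\mu$, and define $g_{\lambda\mu}\in R$ and
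$\sgn(\lambda,\mu)=\pm1$, in the following two cases. In both,
$|\mu|=|\lambda|+2k$ with $k\ge1$.
\begin{itemize}
\item[(A)] $\mu$ is obtained from $\lambda$ by moving two beads, at distinct
positions $x$ and $y$, to positions $x+k$ and $y+k$ which are both vacant in
$\lambda$. Put
\[
g_{\lambda\mu}=v(x)v(y)q^{2k}-1,
\]
and let $\sgn(\lambda,\mu)$ be the product of the signs of the two moves, made
one after the other in either order.
\item[(B)] $\mu$ is obtained from $\lambda$ by moving one bead from $x-k$ to a
vacant position $x+k$. Put
\[
g_{\lambda\mu}=\begin{cases}h_+(v(x))&\text{if $x$ is vacant},\\
h_-(v(x))&\text{if $x$ is occupied},\end{cases}
\]
and $\sgn(\lambda,\mu)=(-1)^b$, where $b$ counts the beads strictly between
$x-k$ and $x+k$ and not at $x$.
\end{itemize}
\end{Defn}

In the rest of this section $\fp$ is a prime of height one in $R$. Let
$\cO=R_\fp$, with valuation $\nu$ and residue field $\Bbbk$. We call $\fp$ a
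\textsf{Hecke prime} if it contains a Hecke factor.

For $\Delta=\Delta_n(\lambda)_\cO$, put
$\Delta^j=\{x\in\Delta\mid\langle x,\Delta\rangle\subseteq\fp^j\cO\}$, and let
$\bar\Delta^j$ be its image in $\Delta_n(\lambda)_\Bbbk$. Then $\bar\Delta^1$
is the radical. The \textsf{Jantzen sum} is the element
\[
\Sigma_n(\lambda)=\sum_{j>0}[\bar\Delta^j]
\]
of the Grothendieck group of $\W_{r,n}$ over $\Bbbk$. For
$\bi\in(\Bbbk^\times)^n$, let $\dim_\bi M$ be the dimension of the generalized
$\bi$-eigenspace of $(X_1,\dots,X_n)$ on $M$. We write $c_\ft\equiv\bi$ if
$c_\ft(k)$ reduces to $i_k$ for all $k$.

\begin{Lemma}\label{jantzen}
\leavevmode
\begin{enumerate}
\item $\dim_\bi\Sigma_n(\lambda)=\sum\nu(\langle f_\ft,f_\ft\rangle)$, summed
over the $\ft\in\UPD_n(\lambda)$ with $c_\ft\equiv\bi$.
\item $\F\Sigma_n(\lambda)=\Sigma_{n-2}(\lambda)$ if $n\ge3$ and
$|\lambda|<n$.
\end{enumerate}
\end{Lemma}

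\begin{proof}
Let $\pi_\bi$ be the orthogonal projection onto the span of the $f_\ft$ with
$c_\ft\equiv\bi$. By the Chinese remainder theorem it is a polynomial in
$X_1,\dots,X_n$ with coefficients in $\cO$. By Theorem~\ref{known}(c), the
vectors $\m_\ft\pi_\bi$ with $c_\ft\equiv\bi$, for all $\bi$, are unitriangular
over $\cO$ with respect to the $\m_\ft$. So those with a given $\bi$ form a
basis of the orthogonal summand $\Delta\pi_\bi$. They are also unitriangular
over $K$ with respect to the $f_\ft$ with $c_\ft\equiv\bi$. The Gram
determinant of $\Delta\pi_\bi$ is therefore
$\prod_{c_\ft\equiv\bi}\langle f_\ft,f_\ft\rangle$, and the Smith normal form
gives (a).

For $x\in\Delta'=\Delta_{n-2}(\lambda)_\cO$, Lemma~\ref{trunc} gives
\[
\langle\iota(x),\Delta\rangle=\langle\iota(x),\Delta\epsilon^*\rangle
=\langle\iota(x),\iota(\Delta')E_{n-2}\rangle=\langle x,\Delta'\rangle.
\]
So $\iota((\Delta')^j)=\Delta^j\cap\Delta\epsilon=\Delta^j\epsilon$, which
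proves (b).
\end{proof}

Let $V$ be the $\mathbb Q$-vector space with basis the set of all
$r$-multipartitions. For $i\in\Bbbk^\times$ define operators on $V$ by
\begin{align*}
B_i\mu&=\sum_{p\in\mathscr A(\mu),\ \res p\equiv i}(\mu\cup p)
 +\sum_{p\in\mathscr R(\mu),\ \res p\equiv i^{-1}}(\mu\setminus p),\\
B_i'\mu&=\sum_{p\in\mathscr R(\mu),\ \res p\equiv i^{-1}}
 \nu(\gamma_{(\mu\setminus p)/\mu})\,(\mu\setminus p),\\
J\mu&=\sum_{\lambda\Rightarrow\mu}
 \sgn(\lambda,\mu)\,\nu(g_{\lambda\mu})\,\lambda.
\end{align*}
The following identity is the key step.

\begin{Prop}\label{comm}
If $\fp$ is not a Hecke prime, then $JB_i-B_iJ=B_i'$ for all $i$.
\end{Prop}

\begin{proof}
Distinct positions have distinct values in $\Bbbk$. Let $\cP$ be the set of
positions $x$ for which there is a position $\bar x$ with
$v(x)v(\bar x)\equiv1$. Then $\bar x$ is unique, $\overline{x+k}=\bar x-k$, and
$\cP$ is a union of components. Each element $v(x)v(y)-1$ is square-free in
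$R$, so its valuation is $1$ if $y=\bar x$ and $0$ otherwise.

If $o=\bar o$, then $v(o)-1$ or $v(o)+1$ generates $\fp$. So there is at most
one such position $o$. Put $\eta=\nu(h_-(v(o)))$; then
$\nu(h_+(v(o)))=1-\eta$. If there is no such position, all terms below which
involve $o$ are to be omitted.

For positions $a\ne b$ in one component, let $e_{ab}$ move a bead from $b$ to
$a$, multiplied by the sign of the move, and give $0$ if the move is
impossible. Let $e_{aa}=n_a$ act by $1$ if $a$ is occupied and by $0$
otherwise. These are the usual matrix units acting on a tensor product of
semi-infinite wedge spaces, so
\[
[e_{ab},e_{cd}]=\delta_{bc}e_{ad}-\delta_{ad}e_{cb}.
\]
For $a,b\in\cP$ put $\bar e_{ab}=e_{\bar a\bar b}$, and define
\[
\Omega=\sum_{a<b\text{ in }\cP}e_{ab}\bar e_{ba},\qquad
L=\sum_{a<o}e_{a\bar a}.
\]
In these sums and those below, only finitely many terms are non-zero on a given
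multipartition. We claim that
\begin{equation}\label{Jform}
J=\tfrac12\Omega+(\tfrac12-\eta)L.
\end{equation}
If $a,b,\bar a,\bar b$ are distinct, then the terms of $\Omega$ indexed by
$(a,b)$ and $(\bar b,\bar a)$ are equal. These terms give exactly the part of
$J$ of type (A). The terms with $b=\bar a$ vanish, as $e_{ab}^2=0$. The other
terms occur in pairs
$e_{ao}e_{o\bar a}+e_{o\bar a}e_{ao}=e_{a\bar a}(1-2n_o)$ with $a<o$. Together
with $L$ they contribute $e_{a\bar a}(1-n_o-\eta)$ to the right side of
\eqref{Jform}. This is $(1-\eta)e_{a\bar a}$ if $o$ is vacant and
$-\eta e_{a\bar a}$ if $o$ is occupied, which is the part of $J$ of type (B).
So \eqref{Jform} holds.

Suppose that $i$ is not of the form $v(x)q$ with $x\in\cP$. Then $B_i$ changes
only components outside $\cP$, so it commutes with $J$. Also $B_i'=0$ by
\eqref{gamma}.

Now let $i\equiv v(x)q$ with $x\in\cP$, and put $y=x+1$. Then $B_i=\xi+\zeta$,
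where $\xi=e_{yx}$ and $\zeta=e_{\bar y\bar x}$. We compute
\begin{align*}
&\sum_{a<b}\big([e_{ab},\xi]\bar e_{ba}+e_{ab}[\bar e_{ba},\zeta]\big)\\
&\quad=\sum_{a<y}e_{ax}\bar e_{ya}-\sum_{b>x}e_{yb}\bar e_{bx}
 +\sum_{b>y}e_{yb}\bar e_{bx}-\sum_{a<x}e_{ax}\bar e_{ya}=(n_x-n_y)\zeta,\\
&\sum_{a<b}\big([e_{ab},\zeta]\bar e_{ba}+e_{ab}[\bar e_{ba},\xi]\big)\\
&\quad=\sum_{a<\bar y}e_{a\bar x}\bar e_{\bar ya}
 -\sum_{b>\bar x}e_{\bar yb}\bar e_{b\bar x}
 +\sum_{b>\bar y}e_{\bar yb}\bar e_{b\bar x}
 -\sum_{a<\bar x}e_{a\bar x}\bar e_{\bar ya}=\zeta(n_x-n_y).
\end{align*}
The sum of these two expressions is $[\Omega,B_i]$. Next,
\[
[L,B_i]=\sum_{a<o}\big((\delta_{\bar ay}-\delta_{\bar ax})e_{\bar yx}
 +(\delta_{ay}-\delta_{ax})e_{y\bar x}\big)=(\delta_{xo}-\delta_{yo})\zeta.
\]
So both $[J,B_i]$ and $B_i'$ kill $\mu$ if $\zeta\mu=0$.

Suppose that $\zeta\mu=\lambda$, with $\mu=\lambda\cup p$. Let $w$ be the
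eigenvalue of $n_x-n_y$ on $\lambda$. Its eigenvalue on $\mu$ is
$w+\delta_{xo}+\delta_{yo}-2\delta_{x\bar y}$. By \eqref{Jform},
\begin{equation}\label{coef}
[J,B_i]\mu=\big(w-\delta_{x\bar y}+(1-\eta)\delta_{xo}+\eta\,\delta_{yo}\big)
\lambda.
\end{equation}
Compare this with \eqref{gamma}, in which $cq=v(\bar x)$ and
$cq^{-1}=v(\bar y)$. The first two factors have valuations
$(1-\eta)\delta_{xo}$ and $\eta\,\delta_{yo}$. The integer $w$ is the number of
addable nodes of $\lambda$ of residue $i$ minus the number of removable ones.
The node $p$ is among them exactly when $x=\bar y$. So the fraction in
\eqref{gamma} has valuation $w-\delta_{x\bar y}$. Hence \eqref{coef} equals
$B_i'\mu$.
\end{proof}

\begin{Theorem}\label{sum}
Suppose that $\fp$ is not a Hecke prime. For all $\lambda\in\Lambda_n^+$,
\[
\Sigma_n(\lambda)=\sum_{\mu\in\Lambda_n^+,\ \lambda\Rightarrow\mu}
\sgn(\lambda,\mu)\,\nu(g_{\lambda\mu})\,[\Delta_n(\mu)].
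\]
\end{Theorem}

\begin{proof}
Let $\Xi$ be the difference of the two sides. By Theorem~\ref{known}(c), the
coefficient of $\mu$ in $B_{i_n}\cdots B_{i_1}\emptyset$ is
$\dim_\bi\Delta_n(\mu)$. By Lemma~\ref{jantzen}(a) and
Theorem~\ref{known}(d), the number $\dim_\bi\Sigma_n(\lambda)$ is the
coefficient of $\lambda$ in
\[
\sum_{k=1}^nB_{i_n}\cdots B_{i_{k+1}}B'_{i_k}B_{i_{k-1}}\cdots B_{i_1}\emptyset
=JB_{i_n}\cdots B_{i_1}\emptyset.
\]
The equality follows from Proposition~\ref{comm} and $J\emptyset=0$. Thus
$\dim_\bi\Xi=0$ for all $\bi$.

These dimensions do not separate all classes in the Grothendieck group, but
they do separate combinations of simple $\He_{r,n}$-modules. Indeed, the Specht
modules are simple over $\Bbbk$ by Theorem~\ref{known}(d). No two of them share
a sequence of eigenvalues, since the image of $\res\mu$ in $\Bbbk$ determines
$\mu$.

It remains to show that $\Xi$ involves only $\He_{r,n}$-modules. We use
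induction on $n$. The claim is clear if $|\lambda|=n$. If $n=2$ and
$\lambda=\emptyset$, it holds because $xE_1=\langle x,E_1\rangle E_1$ in
$\Delta_2(\emptyset)$, so that $E_1$ kills the radical. In all other cases
$n\ge3$, and $\F\Xi=0$ by Lemmas~\ref{trunc}(b) and~\ref{jantzen}(b) and the
theorem for $n-2$. Now apply Lemma~\ref{trunc}(a).
\end{proof}

\begin{Lemma}\label{hecke}
Let $\fp$ be a Hecke prime. Then no $g_{\lambda\mu}$ lies in $\fp$. If
$\Delta_n(\lambda)$ and $\Delta_n(\mu)$ have a common composition factor over
$\Bbbk$, then $\res\lambda=\res\mu$ in $\Bbbk$. In particular
$|\lambda|=|\mu|$.
\end{Lemma}

\begin{proof}
The ideal $\fp$ is homogeneous for the grading with $\deg q=0$ and
$\deg u_s=1$. So it contains no element $u_su_tq^d-1$. This proves the first
assertion. It also shows that the set $I\subset\Bbbk$ of all residues is
disjoint from $I^{-1}$. A common composition factor gives
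$\fs\in\UPD_n(\lambda)$ and $\ft\in\UPD_n(\mu)$ whose sequences $c_\fs$ and
$c_\ft$ have the same reduction $\bi$. Take the entries of $\bi$ in $I$ and
remove from them the inverses of the entries in $I^{-1}$. The result is both
$\res\lambda$ and $\res\mu$.
\end{proof}

We can now solve the recursion in \cite[Theorem~4.31]{RS}. Let $G_n(\lambda)$
be the Gram matrix of $\Delta_n(\lambda)$ over $R$. For a Specht module its
determinant was found by James and Mathas \cite{JM}. The case $f=1$ of the
following formula is \cite[Theorem~4.36]{RS}, up to Hecke factors.

\begin{Cor}\label{gram}
Let $|\lambda|=n-2f$. Up to a unit of $R$,
\[
\det G_n(\lambda)=\big(\det G_{n-2f}(\lambda)\big)^{N_f}
\prod_{\mu\in\Lambda_n^+,\ \lambda\Rightarrow\mu}
g_{\lambda\mu}^{\,\sgn(\lambda,\mu)\operatorname{rank}\Delta_n(\mu)}.
\]
\end{Cor}

\begin{proof}
We compare valuations at each $\fp$, using
$\nu(\det G_n(\lambda))=\dim\Sigma_n(\lambda)$. If $\fp$ is not a Hecke prime,
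apply Theorem~\ref{sum}. Let $\fp$ be a Hecke prime. If $\lambda=\emptyset$,
then $\Rad\Delta_n(\lambda)=0$ by Lemma~\ref{hecke}, and both valuations are
zero.

Otherwise write $\Sigma_{n-2f}(\lambda)=\sum a_\mu[\Delta_{n-2f}(\mu)]$ with
$|\mu|=n-2f$ and $a_\mu\in\Z$. Then $\F^f$ kills
$\Sigma_n(\lambda)-\sum a_\mu[\Delta_n(\mu)]$. But $\F^f$ kills no composition
factor $D$ of a module $\Delta_n(\mu)$ with $|\mu|=n-2f$. If it did, then for
some $j<f$ the module $\F^jD$ would be a common composition factor of
$\Delta_{n-2j}(\mu)$ and a Specht module, against Lemma~\ref{hecke}. So
$\Sigma_n(\lambda)=\sum a_\mu[\Delta_n(\mu)]$, and this has dimension
$N_f\dim\Sigma_{n-2f}(\lambda)$.
\end{proof}

For example, let $r=1$ and $u=u_1$. Up to a unit,
\[
\det G_4(\emptyset)=
(uq-\alpha)^3(uq^{-1}+\alpha)^3(uq^3-\alpha)(uq^{-3}+\alpha)(u^2-1)^2.
\]

\section{The blocks of $\W_{r,n}$}

For a prime $\fq$ of $R$, the \textsf{$\fq$-blocks} are the blocks of
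$\W_{r,n}$ over the residue field of $\fq$, regarded as subsets of
$\Lambda_n^+$.

\begin{Prop}\label{codimone}
Let $\fp$ be a prime of height one which is not a Hecke prime. The $\fp$-blocks
are the classes of the equivalence relation on $\Lambda_n^+$ generated by the
pairs $\lambda\Rightarrow\mu$ with $g_{\lambda\mu}\in\fp$.
\end{Prop}

\begin{proof}
The classes $[\Delta_n(\mu)]$ with $\mu\ne\emptyset$ are linearly independent.
To see this, take a relation among them and let $n-2f$ be the least size that
occurs. Applying $\F^f$ gives a non-trivial relation among distinct simple
Specht modules, which is impossible.

Now project the formula of Theorem~\ref{sum} onto a block not containing
$\lambda$. The left side becomes zero. By linear independence, this block
contains no $\mu$ with $\lambda\Rightarrow\mu$ and $g_{\lambda\mu}\in\fp$. So
equivalent labels lie in the same block.

For the converse, we show by downward induction on $|\lambda|$ that each
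composition factor of $\Delta_n(\lambda)$ is $D_n(\lambda')$ for some
$\lambda'$ equivalent to $\lambda$. A factor other than $D_n(\lambda)$ lies in
the radical, so it occurs in $\Sigma_n(\lambda)$. By Theorem~\ref{sum} it occurs
in some $\Delta_n(\mu)$ with $\lambda\Rightarrow\mu$ and
$g_{\lambda\mu}\in\fp$, and induction applies. So cell modules with
inequivalent labels have no common composition factor.
\end{proof}

The next lemma is a case of a general principle (cf.\ \cite{Ch,Th}). We include
the short proof.

\begin{Lemma}\label{purity}
Let $\fq$ be a prime of $R$. A subset $S$ of $\Lambda_n^+$ is a union of
$\fq$-blocks if and only if it is a union of $\fp$-blocks for every prime
$\fp\subseteq\fq$ of height one.
\end{Lemma}

\begin{proof}
Let $z_S$ be the central idempotent of $\W_{r,n}\otimes K$ which acts as $1$ on
the cell modules labelled by $S$ and as $0$ on the others. We claim that $S$ is
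a union of $\fq$-blocks if and only if $z_S\in\W_{r,n}\otimes R_\fq$.

If $z_S$ lies in this algebra, its reduction is a central idempotent separating
$S$ from its complement. Conversely, let $\bar b$ be the sum of the idempotents
of the $\fq$-blocks making up $S$. Lift it to an idempotent $b$ of
$A=\W_{r,n}\otimes\hat R_\fq$, where $\hat R_\fq$ is the completion. By
Nakayama's lemma $bA(1-b)=(1-b)Ab=0$, so $b$ is central. The ring $\hat R_\fq$
is regular and hence a domain, and $\W_{r,n}$ is split semisimple over $K$. So
$b=z_{S'}$ for some $S'$, and reduction shows that $S'=S$. The coordinates of
$z_S$ in an $R$-basis therefore lie in $\hat R_\fq\cap K=R_\fq$.

This proves the claim for every prime. The lemma follows because $R_\fq$ is the
intersection in $K$ of the rings $R_\fp$, with $\fp\subseteq\fq$ of height one.
\end{proof}

\begin{Theorem}\label{blocks}
Let $\W_{r,n}$ be defined over a field $F$, with admissible parameters. Let
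$\approx$ be the equivalence relation on $\Lambda_n^+$ generated by the
following pairs $\lambda,\mu\in\Lambda_n^+$:
\begin{enumerate}
\item $\res\lambda=\res\mu$ as multisets in $F$;
\item $\lambda\Rightarrow\mu$ and $g_{\lambda\mu}=0$ in $F$.
\end{enumerate}
Then $\Delta_n(\lambda)$ and $\Delta_n(\mu)$ lie in the same block if and only
if $\lambda\approx\mu$.
\end{Theorem}

\begin{proof}
Let $\fq$ be the kernel of $R\to F$. The simple modules are absolutely simple,
so the blocks over $F$ are the $\fq$-blocks. By Lemma~\ref{hecke} and
Proposition~\ref{codimone}, each $\approx$-class is a union of $\fp$-blocks for
every $\fp\subseteq\fq$ of height one. By Lemma~\ref{purity} it is a union of
blocks.

Suppose that (b) holds. Some prime factor of $g_{\lambda\mu}$ generates a prime
$\fp\subseteq\fq$, and $\fp$ is not a Hecke prime by Lemma~\ref{hecke}. By
Proposition~\ref{codimone} and Lemma~\ref{purity}, $\lambda$ and $\mu$ lie in
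the same block.

Suppose that (a) holds with $\lambda\ne\mu$, and put $m=|\lambda|\ge1$. Since
$q^2\ne1$ and all $u_s\ne0$, the theorem of Lyle and Mathas \cite{LM} says that
two Specht modules of $\He_{r,m}$ lie in the same block if and only if their
residue multisets agree. So $\Delta_m(\lambda)$ and $\Delta_m(\mu)$ are joined
by a chain of Specht modules in which neighbours share a composition factor. By
Lemma~\ref{trunc}, two cell modules which share a composition factor in degree
$m'\ge1$ also share one in degree $m'+2$. Hence $\lambda$ and $\mu$ lie in the
same block of $\W_{r,n}$.
\end{proof}

We now drop admissibility. Let $\W_{r,n}$, $n\ge2$, have arbitrary parameters in
a field $F$. Goodman \cite{G2} (see also \cite{G1}) proved that one of the
following holds.
\begin{itemize}
\item $E_1=0$, so that $\W_{r,n}=\He_{r,n}$. In this case put $d=0$.
\item After renumbering the $u_s$, there is a $d$ with $1\le d\le r$ such that
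the parameters $q,\varrho,(\omega_a),u_1,\dots,u_d$ are admissible, and the
surjection $\W_{r,n}\to\W_{d,n}$ is bijective on the ideals generated by $E_1$.
\end{itemize}
We call $d$ the \textsf{admissible level}. For $d=0$ the blocks are given by
\cite{LM}. For $d\ge1$, regard $d$-multipartitions as $r$-multipartitions with
empty last components. Let $\Lambda$ consist of the $r$-multipartitions of $n$
and the $d$-multipartitions of $n-2f$ for $f\ge1$. The former label the Specht
modules of $\He_{r,n}$, and the latter label cell modules of $\W_{d,n}$. We
regard all of these as $\W_{r,n}$-modules.

\begin{Theorem}\label{nonadm}
Let the admissible level be $d\ge1$. Consider the equivalence relation on
$\Lambda$ generated by equality of residue multisets and by the relation
$\approx$ for $\W_{d,n}$. Its classes correspond bijectively to the blocks of
$\W_{r,n}$. The module labelled by $\lambda$ lies in the block corresponding to
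the class of $\lambda$.
\end{Theorem}

\begin{proof}
The natural map
\begin{equation}\label{fibre}
\W_{r,n}\longrightarrow\W_{d,n}\times_{\He_{d,n}}\He_{r,n}
\end{equation}
is injective by Goodman's theorem, and so it is bijective by comparing
dimensions. Both projections are onto. So a central idempotent of $\W_{r,n}$ is
a pair of central idempotents of $\W_{d,n}$ and $\He_{r,n}$ with the same image
in $\He_{d,n}$. The images agree exactly when they act alike on each Specht
module of $\He_{d,n}$.

By \cite{LM}, the blocks of $\He_{r,n}$ are distinguished by the multiset of
eigenvalues of $X_1,\dots,X_n$. So the Specht module of $\He_{d,n}$ labelled by
$\lambda$ lies in the block of $\He_{r,n}$ given by $\res\lambda$. Together
with Theorem~\ref{blocks}, this identifies the central idempotents of
$\W_{r,n}$ with the unions of classes in $\Lambda$.
\end{proof}

\section{Blocks and weights at roots of unity}

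In this section the parameters are admissible, and $q^2$ has finite order
$\ell$ in $F$. We write multisets in $F^\times$ as elements of the free abelian
group on symbols $[c]$, $c\in F^\times$. The \textsf{weight} $\wt\lambda$ is
the class of $\res\lambda$ modulo the subgroup generated by all
$[c]+[c^{-1}]$. Equivalently, it is the class of $\sum_k[c_\ft(k)]$ for any
$\ft\in\UPD_n(\lambda)$. So it is constant on blocks.

\begin{Theorem}\label{stable}
Let $\lambda$ and $\mu$ be multipartitions with $\wt\lambda=\wt\mu$. Then they
lie in the same block of $\W_{r,n}$ for all sufficiently large
$n\equiv|\lambda|\pmod2$.
\end{Theorem}

\begin{proof}
Let $I\subset F$ be the set of all residues. For $c\in I\cap I^{-1}$ put
\[
\theta_c=[c]+[c^{-1}],\qquad \Theta_c=\sum_{j=0}^{\ell-1}\theta_{cq^{2j}}.
\]
Take any multipartition and $a\in\{0,1\}$. Each element of $Iq$ is the value of
infinitely many beads. So there are distinct beads $x,y$ with $v(x)=cq^{-1}$
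and $v(y)=c^{-1}q^{1-2a}$. For all large $j$ we can move both of them by
$k=a+j\ell$. This is a move of type (A) with $g=0$, and it adds
$a\theta_c+j\Theta_c$ to the residue multiset.

Since $\wt\lambda=\wt\mu$, there are finite multisets $C,C'$ in $I\cap I^{-1}$
with
\[
\res\lambda+\sum_{c\in C}\theta_c=\res\mu+\sum_{c\in C'}\theta_c.
\]
For each $c\in C$ in turn, apply the above move to the first multipartition
with $a=1$ and to the second with $a=0$, using the same large $j$. For each
$c\in C'$ do the same with the roles exchanged. The two resulting
multipartitions have the same residues. Now apply Theorem~\ref{blocks}, with
$n$ at least their size.
\end{proof}

For given $n$ the situation is quite different. In the rest of this section
\[
F=\mathbb C,\qquad r=2,\qquad u_1=2,\qquad u_2=\tfrac12.
\]
Then $g_{\lambda\mu}=0$ exactly for the moves of type (A) with $x=(1,a)$,
$y=(2,b)$ and $a+b+k\equiv0\pmod\ell$.

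For $0\le j<\ell$, let \textsf{runner $j$} of the first component consist of
the positions $a\equiv j+\frac12$, and runner $j$ of the second of the
positions $a\equiv-j-\frac12$, modulo $\ell$. Let
$\varepsilon_0,\dots,\varepsilon_{\ell-1}$ be the standard basis of $\Z^\ell$,
and put
\[
Z=\Big\{z\in\Z^\ell\ \Big|\ \sum_jz_j=0\Big\},\qquad
Q(z)=\frac\ell2\,z\cdot z+\sum_jjz_j.
\]
For a bipartition $\lambda$, let $\beta,\beta'\in Z$ record the excess of beads
on each runner of the two components, compared with $\emptyset$. These vectors
determine the two $\ell$-cores, which have sizes $Q(\beta)$ and $Q(-\beta')$.
Thus
\[
|\lambda^{(1)}|=Q(\beta)+\ell w,\qquad|\lambda^{(2)}|=Q(-\beta')+\ell w'
\]
with integers $w,w'\ge0$. We call $(\beta,\beta',w,w')$ the \textsf{abacus
data} of $\lambda$. All such quadruples occur, and two bipartitions have the
same residues if and only if they have the same abacus data. The core with
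excess $z$ has at least $\frac12\sum_j|z_j|$ diagonal nodes, so
\begin{equation}\label{norm}
\sum_j|z_j|\le2Q(z)\qquad(z\in Z).
\end{equation}

A move with $g=0$ takes a bead from runner $j$ to runner $j'$ in the first
component, and a bead from runner $j'$ to runner $j$ in the second. So, for
$\bp\in Z$ and $c\in\Z$, the set $\mathscr C$ of bipartitions with
\[
\beta+\beta'=2\bp,\qquad
|\lambda^{(1)}|-|\lambda^{(2)}|=Q(\bp)-Q(-\bp)+2\ell c
\]
is stable under both kinds of moves in Theorem~\ref{blocks}. For
$\lambda\in\mathscr C$ put $z(\lambda)=\beta-\bp$. With $z=z(\lambda)$, the
second condition reads $w'-w=2(\bp\cdot z-c)$. Hence
\begin{equation}\label{size}
|\lambda|=\ell\,\bp\cdot\bp+2H(z)+2\ell\min(w,w'),\qquad
H(z)=Q(z)+\ell\,|\bp\cdot z-c|.
\end{equation}

\begin{Lemma}\label{lattice}
Let $N\ge0$, $n=\ell\,\bp\cdot\bp+2N$ and $Z_N=\{z\in Z\mid H(z)\le N\}$. Then
$\lambda\mapsto z(\lambda)$ maps $\mathscr C\cap\Lambda_n^+$ onto $Z_N$. Two of
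these labels lie in the same block if and only if their images are joined by a
path in $Z_N$ with steps $\varepsilon_{j'}-\varepsilon_j$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{size}, and the necessity of a path
from Theorem~\ref{blocks}. For sufficiency, let
$z(\mu)-z(\lambda)=\varepsilon_{j'}-\varepsilon_j$, where we allow $j=j'$. We
may assume that each component of $\mu$ has $k\ge0$ more nodes than that of
$\lambda$. Then $k\equiv j'-j\pmod\ell$. So if $k=0$, the abacus data agree.

Let $k>0$. Take the configuration with excess $\beta(\lambda)-\varepsilon_j$ in
which the beads on each runner occupy the lowest positions. Putting one more
bead at a suitable vacant position of runner $j$ gives a partition with the
core and size of $\lambda^{(1)}$. Putting it instead at a suitable vacant
position of runner $j'$ gives one with the core and size of $\mu^{(1)}$. Do the
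same in the second component, with $j$ and $j'$ exchanged. We obtain
$\tilde\lambda\Rightarrow\tilde\mu$ with $g_{\tilde\lambda\tilde\mu}=0$,
$\res\tilde\lambda=\res\lambda$ and $\res\tilde\mu=\res\mu$. So
$\lambda\approx\mu$.
\end{proof}

\begin{Theorem}\label{hard}
The following problem is NP-hard. Given $\ell$, $n$ and the abacus data of two
labels in $\Lambda_n^+$ of the same weight, with all integers written in
binary, decide whether the labels lie in the same block of $\W_{2,n}$.
\end{Theorem}

\begin{proof}
Given positive integers $s_1,\dots,s_m,s$ and $1\le t<m$, it is NP-hard to
decide whether some $t$ of the $s_i$ have sum $s$. Indeed, the subset sum
problem \cite{GJ} with $m$ numbers reduces to this one: replace each $s_i$ by
the two numbers $s_i+1$ and $1$, replace $s$ by $s+m$, and take $t=m$.

Given such an instance, put
\[
\ell=2m+2,\quad N_0=(t+1)(\ell+1),\quad b=2N_0\max_is_i+s+t,\quad\kappa=2mb,
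\]
and define an affine function on $Z$ by
\[
\varphi(z)=2\kappa z_1-\kappa-\Big(\sum_{i=1}^ms_iz_{2i+1}-s\Big)
-b\Big(\sum_{i=1}^mz_{2i+1}-t\Big)-\sum_{i=1}^mb^{i+1}(z_{2i}+z_{2i+1}).
\]
There are $\bp\in Z$ and $c\in\Z$ with $\bp\cdot z-c=\ell\varphi(z)$ on $Z$: to
get $\bp$, subtract from the coefficients of $\ell\varphi$ their mean, which is
an integer. Then $H=Q+\ell^2|\varphi|$. Take $N=\ell^2\kappa+N_0$.

Put $\tau_i=\varepsilon_{2i+1}-\varepsilon_{2i}$ for $0\le i\le m$, and
$\tau=\tau_0+\dots+\tau_m$. On a sum of $j$ distinct $\tau_i$, the function $Q$
takes the value $j(\ell+1)<\ell^2$. Adding $\tau_0$ increases $\varphi$ by
$2\kappa$. For $i\ge1$, adding $\tau_i$ decreases it by $b+s_i$. Also
\[
-\kappa<\varphi(0)<0<\varphi(\tau)<\kappa.
\]
So $0$ and $\tau$ lie in $Z_N$. We claim that they are joined by a path in
$Z_N$ if and only if the instance has a solution.

Let $S\subset\{1,\dots,m\}$ be a solution. Starting from $0$, add the $\tau_i$
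with $i\in S$, then $\tau_0$, then the remaining $\tau_i$. Just before and just
after adding $\tau_0$ we have $|\varphi|=\kappa$ and $Q\le N_0$. At all other
vertices $|\varphi|\le\kappa-1$ and $Q<\ell^2$. So the path lies in $Z_N$.

Conversely, a path from $0$ to $\tau$ has a step from some $z$ with $z_1=0$ to
$z'=z+\varepsilon_1-\varepsilon_j$, $j\ne1$. We have
$\varphi(z')-\varphi(z)\ge2\kappa$, with equality only for $j=0$. Since
$N_0<\ell^2$, we have $|\varphi|\le\kappa$ on $Z_N$. Hence $j=0$,
$\varphi(z)=-\kappa$, $\varphi(z')=\kappa$, and $Q(z),Q(z')\le N_0$.

By \eqref{norm}, each expression in parentheses in the definition of
$\varphi(z)$ has absolute value less than $b$. So $\varphi(z)=-\kappa$ forces
all of them to vanish. Thus $z=\sum_{i\ge1}a_i\tau_i$, with integers $a_i$ such
that $\sum a_i=t$ and $\sum a_is_i=s$. Now
\[
\ell\Big(1+\sum a_i^2\Big)+t+1=Q(z')\le N_0
\]
gives $\sum a_i^2\le\sum a_i$. So every $a_i$ is $0$ or $1$, and we have a
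solution. This proves the claim.

Take the two labels with images $0$ and $\tau$ and with $\min(w,w')=0$. Their
abacus data and $n$ are computable in polynomial time. They have the same
weight, because by Lemma~\ref{lattice} they lie in one block when $N$ is
replaced by a large enough integer. The theorem follows from the claim and
Lemma~\ref{lattice}.
\end{proof}

\begin{Remark}
Each instance without a solution gives two labels of the same weight in
different blocks. Equality of residues and equality of weights can both be
tested in polynomial time from the abacus data. The binary encoding is used in
an essential way, and we make no claim about complexity measured in terms of
$n$ itself.
\end{Remark}

\section{The semisimplicity of $\W_{r,n}$ for arbitrary parameters}

In this section $\W_{r,n}$ is defined over any field $F$, and $n\ge2$. By Ariki
\cite{Ar}, the algebra $\He_{r,n}$ is semisimple if and only if
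\begin{equation}\label{ariki}
o(q^2)>n\quad\text{and}\quad u_s\ne q^{2j}u_t\ \text{ for $s\ne t$ and $|j|<n$},
\end{equation}
where $o(q^2)$ is the order of $q^2$. For admissible parameters and $r=1$, the
criterion for $\W_{r,n}$ is \cite[Theorem~5.9]{RS1}.

\begin{Theorem}\label{ss}
Let $r\ge2$ and let the parameters be admissible. Then $\W_{r,n}$ is semisimple
if and only if \eqref{ariki} holds and, for all $s\ne t$ and $j\in\Z$,
\begin{enumerate}
\item $u_su_tq^{2j}\ne1$ for $|j|\le n-2$, where $j=0$ is omitted if
$(r,n)=(2,3)$;
\item $u_s^2q^{2j}\ne1$ for $|j|\le n-3$;
\item $h_+(u_sq^j)\,h_-(u_sq^{-j})\ne0$ for odd $j$ with $1\le j\le2n-3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The algebra is semisimple if and only if each block has one label. By \cite{LM}
and \cite{Ar}, distinct labels in $\Lambda_n^+$ have distinct residue multisets
if and only if \eqref{ariki} holds. By Theorem~\ref{blocks}, it remains to show
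that (a)--(c) hold if and only if $g_{\lambda\mu}\ne0$ for all
$\lambda\Rightarrow\mu$ in $\Lambda_n^+$.

Assume (a)--(c). Suppose that $\mu\setminus\lambda$ meets two components $s$
and $t$. Then $g_{\lambda\mu}=u_su_tq^{2j}-1$, where $j$ is the sum of the
contents of a node of $\mu^{(s)}$ and a node of $\mu^{(t)}$. So $|j|\le n-2$.
If $(r,n)=(2,3)$, then $\lambda$ is a single node and $j=\pm1$. Thus
$g_{\lambda\mu}\ne0$ by (a).

Suppose that $\mu\setminus\lambda$ lies in component $s$. Let $j$ be the sum of
its least and greatest contents. Then $g_{\lambda\mu}=u_s^2q^{2j}-1$ in case
(A), and $g_{\lambda\mu}=h_\pm(u_sq^j)$ in case (B). In both cases (b) gives
$g_{\lambda\mu}\ne0$ when $|j|\le n-3$. There are three possibilities.
\begin{itemize}
\item $\mu\setminus\lambda$ lies neither in one row nor in one column. Then its
two extreme nodes $(a,b)$ and $(a',b')$ are in different rows and columns. So
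$a+a'$ and $b+b'$ lie between $3$ and $n$, and $|j|=|b+b'-a-a'|\le n-3$.
\item $\mu\setminus\lambda$ lies in one row. Then
$g_{\lambda\mu}=h_+(u_sq^j)$. If the two middle nodes are $(a,b)$ and
$(a,b+1)$, then $j=2(b-a)+1$ and $a(b+1)\le n$. So $j$ is odd and
$3-n\le j\le2n-3$, and (b) or (c) applies.
\item $\mu\setminus\lambda$ lies in one column. This is the transpose of the
previous case, with $h_-$ and $-j$ in place of $h_+$ and $j$.
\end{itemize}

Conversely, we show that each polynomial in (a)--(c) is some $g_{\lambda\mu}$.
Let $\lambda^{(s)}=(m)$ with $0\le m\le n-2$, and put $n-2-m$ nodes in another
component. Adding two nodes to the first row of $\lambda^{(s)}$ gives
$h_+(u_sq^{2m+1})$. If $m\ge1$, adding $(1,m+1)$ and $(2,1)$ gives
$u_s^2q^{2(m-1)}-1$. With their transposes, these account for (b) and (c).

For $1\le j\le n-2$, let $\lambda^{(s)}=(j,1^{n-2-j})$ and let the other
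components be empty. Adding $(1,j+1)$ to component $s$ and $(1,1)$ to component
$t$ gives $u_su_tq^{2j}-1$. Transposing gives the negative $j$. Finally,
$u_su_t-1$ arises by adding a node of content $0$ to each of the components $s$
and $t$. If $n$ is even, take $\lambda=\emptyset$. If $n$ is odd and $r\ge3$,
take a single node in a third component. If $n$ is odd and $n\ge5$, take
$\lambda^{(s)}=(2,1)$ with the other components empty. Only $(r,n)=(2,3)$ is
left, and there $j=0$ is omitted.
\end{proof}

\begin{Remark}
Theorem~\ref{ss} agrees with \cite[Theorem~6.8]{RS} except when $(r,n)=(2,3)$
and $u_1u_2=1$. Part (a) of that theorem says that the algebra is then never
semisimple. But it is semisimple if $q$ and $u_1=u_2^{-1}$ are algebraically
independent. One can check this directly, since the labels in $\Lambda_3^+$
then have distinct weights. It also follows from \cite[Proposition~6.2]{RS},
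whose condition (c) is empty for $r=2$.
\end{Remark}

\begin{Theorem}\label{ssall}
Let the parameters be arbitrary, with admissible level $d$. Then $\W_{r,n}$ is
semisimple if and only if \eqref{ariki} holds for $u_1,\dots,u_r$ and one of
the following holds:
\begin{enumerate}
\item $d=0$;
\item $d=1$ and the Birman--Wenzl algebra $\W_{1,n}$ is semisimple, as decided
in \cite[Theorem~5.9]{RS1};
\item $d\ge2$ and $u_1,\dots,u_d$ satisfy conditions \textup{(a)--(c)} of
Theorem~\ref{ss}, with $r$ replaced by $d$ there and in \eqref{hpm}, and with
$\alpha=(\varrho u_1\cdots u_d)^{-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $d=0$ this is Ariki's theorem. Let $d\ge1$. Both $\W_{d,n}$ and $\He_{r,n}$
are quotients of $\W_{r,n}$. By \eqref{fibre}, the radical of $\W_{r,n}$ embeds
in the product of their radicals. So $\W_{r,n}$ is semisimple if and only if
both quotients are. Now apply \eqref{ariki} and Theorem~\ref{ss}.
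\end{proof}

\end{document}
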